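# A short spectral proof of the stability of antipeakon–peakon trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Dika and Molinet proved that ordered trains of antipeakons and peakons of the Camassa–Holm equation are orbitally stable in $H^1$. We give a short self-contained proof that needs no modulation argument, no monotonicity formula and no Constantin–Strauss inequality. It treats peakons and antipeakons identically. It also improves the stability bound from $\sqrt\varepsilon+L^{-1/8}$ to $\varepsilon+L^{-1/2}$, where the power of $\varepsilon$ is optimal.

## 1. Introduction

We consider the Camassa–Holm equation [2] in the form

$$
u_t+uu_x+P_x=0,\qquad P=\tfrac12e^{-|\cdot|}*\big(u^2+\tfrac12u_x^2\big). \tag{1}
$$

Put $\varphi_z(x)=e^{-|x-z|}$. The travelling wave $c\,\varphi_{ct}$ is a *peakon* if $c>0$ and an *antipeakon* if $c<0$.

By a *solution* on $[0,T)$, $0<T\le\infty$, we mean a distributional solution $u\in C([0,T);H^1(\mathbb R))$ of (1) such that $u_x$ is bounded on $[0,T']\times\mathbb R$ for each $T'<T$.

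### Known results

Constantin and Strauss [4] proved that one peakon is orbitally stable, using the invariants $E=\int(u^2+u_x^2)$ and $F=\int u(u^2+u_x^2)$. El Dika and Molinet treated ordered trains of peakons in [7], and ordered trains of antipeakons and peakons in [8].

The main result of [8], Theorem 1.2 there, concerns solutions with $u\in L^\infty_tW^{1,1}$ and $u_x\in L^\infty_tBV$. Suppose that $u(0)$ is within $\varepsilon^2$ in $H^1$ of an ordered train whose peaks are at least $L$ apart, with $\varepsilon$ small and $L$ large. Then $u(t)$ stays within $O(\sqrt\varepsilon+L^{-1/8})$ of a train with the same amplitudes $c_j$. Moreover, its $j$-th peak stays within $O(1)$ of a $C^1$ curve with speed $c_j+O(\varepsilon^{1/4}+L^{-1/16})$.

The proof in [8] follows the scheme of Martel, Merle and Tsai [14], and I know of no other proof of this theorem. Later work on trains for the Degasperis–Procesi equation [9] and on smooth Camassa–Holm solitons [3, §5] follows the same scheme. The asymptotic stability theorem for trains in [15] uses [8] as an input.

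### What is new

**Theorem 1.** *Let $c_1<\dots<c_N$ be nonzero real numbers. There are $C,\eta_0>0$, depending only on $c_1,\dots,c_N$, with the following property. Let $\varepsilon,L>0$, and let $u$ be a solution on $[0,T)$ such that*

$$
\Big\|u(0)-\sum_{j=1}^Nc_j\varphi_{z_j}\Big\|_{H^1}\le\varepsilon^2,\qquad z_{j+1}-z_j\ge L,\qquad \eta:=\varepsilon^2+L^{-1}\le\eta_0 .
$$

*Then there are functions $x_j$ and $C^1$ functions $\tilde x_j$ such that, for all $t\in[0,T)$,*

$$
\Big\|u(t)-\sum_{j=1}^Nc_j\varphi_{x_j(t)}\Big\|_{H^1}\le C\sqrt\eta,\qquad |x_j(t)-\tilde x_j(t)|\le C, \tag{2}
$$

$$
|\tilde x_j'(t)-c_j|\le C\sqrt\eta . \tag{3}
$$

*Moreover, $|\tilde x_j(0)-z_j|\le C$ and $\tilde x_{j+1}(t)-\tilde x_j(t)\ge L/2$.*

Since $BV(\mathbb R)\subset L^\infty(\mathbb R)$ and $\sqrt\eta\le\varepsilon+L^{-1/2}$, this contains all of [8, Theorem 1.2], with better exponents and for a larger class of solutions.

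The main contribution is the proof. We embed $H^1$ into the Hilbert–Schmidt operators by an explicit linear map $v\mapsto K_v$, which is a multiple of an isometry. The profiles $\varphi_z$ become rank-one projections, and the flow becomes conjugation by orthogonal operators. Thus $K_{u(t)}$ stays close to an operator of rank $N$, with an error that does not change in time. It remains to identify its $N$ leading eigenfunctions $f_j$.

| Ingredient of [8] | Replacement here |
|---|---|
| Modulation by the implicit function theorem, and the equation for the remainder | The definition $\tilde x_j=\int xf_j^2\,dx$ |
| Almost monotonicity of weighted versions of $E-\lambda F$ | An exact conjugation (Lemma 2) |
| Localized Constantin–Strauss estimates | Applying $K_u$ to one test function (Step 3) |
| Abel summation, reflection, and an estimate between the two groups of peaks | Not needed |

Besides real analysis and ODEs, we use only the spectral theorem and the min–max principle for compact self-adjoint operators. No result on the Camassa–Holm equation is assumed in the proof of Theorem 1, not even the conservation of $E$ or $F$. Unlike the energy method, the argument does depend on the existence of a Lax pair.

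### Credit

Formally, $K_v=\frac12(\frac12-\partial_x)^{-1}(v-v_{xx})(\frac12+\partial_x)^{-1}$, a symmetrized form of the isospectral problem of Camassa and Holm [2]. For positive momentum $u-u_{xx}$, a Lagrangian Lax equation of the same type as (10), with a different kernel, appears in Camassa [1] and Li [13]. The first identity in (4) is a form of a known trace formula [5, 6].

Comparing a Sobolev norm with the Hilbert–Schmidt norm of such an operator is an idea used by Killip, Vişan and Zhang [11]. Integrability has been used to prove orbital stability in other settings, for example in [10, 12].

## 2. The operator $K_v$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of real $L^2(\mathbb R)$. We identify integral operators with their kernels. The Hilbert–Schmidt norm $\|K\|_{HS}$ is the $L^2(\mathbb R^2)$ norm of the kernel, and it dominates the operator norm. The operator $f\otimes f$ has kernel $f(x)f(y)$.

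For $v\in H^1$, put $w=v+v'$, so that $\|w\|=\|v\|_{H^1}$. Define the symmetric kernel

$$
K_v(x,y)=\tfrac12\,e^{-|x-y|/2}\,w(\max(x,y)).
$$

It depends linearly on $v$ and has three elementary properties.

**(a) Norms.** Integrating first in the smaller variable gives

$$
\|K_v\|_{HS}=\tfrac1{\sqrt2}\|v\|_{H^1},\qquad \|(x-y)K_v(x,y)\|_{HS}=\|v\|_{H^1}. \tag{4}
$$

**(b) Peakons.** For $v=\varphi_z$ we have $w=2e^{x-z}\mathbf 1_{x<z}$. Hence

$$
K_{\varphi_z}=k_z\otimes k_z,\qquad k_z(x):=e^{(x-z)/2}\mathbf 1_{x<z},\qquad\|k_z\|=1. \tag{5}
$$

**(c) Half-lines.** *If $h\in L^2$ vanishes on $(-\infty,s)$, then on that half-line $K_vh$ is a multiple of $k_s$.* Indeed, for $x<s$,

$$
K_vh(x)=\tfrac12e^{x/2}\int_s^\infty e^{-y/2}w(y)h(y)\,dy .
$$

The speeds of the peaks will be given by

$$
V(v,f)=\int vf^2\,dx+\frac12\iint|x-y|\,K_v(x,y)f(x)f(y)\,dx\,dy .
$$

This is linear in $v$. By (4), it is the quadratic form in $f$ of an operator of norm at most $2\|v\|_{H^1}$. So $V$ is Lipschitz on bounded subsets of $H^1\times L^2$.

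Since $k_ak_b=e^{-|a-b|/2}k_{\min(a,b)}^2$ and $\iint_{x,y<0}|x-y|e^{x+y}=1$, we have $V(\varphi_a,k_b)=\int\varphi_ak_b^2+\frac12e^{-|a-b|}$. The integral equals $\frac12$ when $a=b$, and it is always at most $\int\varphi_a\varphi_b=(1+|a-b|)e^{-|a-b|}$. Thus

$$
V(\varphi_a,k_a)=1,\qquad 0\le V(\varphi_a,k_b)\le(2+|a-b|)\,e^{-|a-b|}. \tag{6}
$$

To handle the unbounded function $x$, we use the bounded functions $\chi_n(x)=n\arctan(x/n)$. They satisfy $|\chi_n|\le|x|$ and $0<\chi_n'\le1$. Also $\chi_n\to x$ and $\chi_n'\to1$ pointwise.

## 3. The flow conjugates $K_u$

**Lemma 2.** *Let $u$ be a solution. There are orthogonal operators $U(t)$ on $L^2$ with $U(0)=I$ and*

$$
K_{u(t)}=U(t)K_{u(0)}U(t)^* .
$$

*If $f(t)=U(t)f(0)$ and $\int|x|f(t)^2\,dx<\infty$ for every $t$, then $\int xf(t)^2\,dx$ is a $C^1$ function of $t$ with derivative $V(u(t),f(t))$.*

*Proof.* It suffices to work on a compact time interval.

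*Characteristics.* The functions $u$, $u_x$, $P_x$ and $P_{xx}=P-u^2-\frac12u_x^2$ are bounded. By (1), $u$ is Lipschitz in $(t,x)$. Let $q(t,\xi)$ be its flow. The map $(t,\xi)\mapsto(t,q)$ is bi-Lipschitz, and $J=q_\xi$ lies between two positive constants. By the chain rule and (1),

$$
q(t,\xi)=\xi+\int_0^tu(\tau,q)\,d\tau,\qquad u(t,q)=u(0,\xi)-\int_0^tP_x(\tau,q)\,d\tau .
$$

The integrands are uniformly Lipschitz in $\xi$, so we may differentiate in $\xi$ under the integrals. This gives representatives of $J$ and $Ju_x(t,q)$ that are Lipschitz in $t$ for almost every $\xi$, with time derivatives $Ju_x$ and $-JP_{xx}$. Writing $D$ for the time derivative at fixed $\xi$, we obtain

$$
DJ=u_xJ,\qquad Du=-P_x,\qquad Du_x=-P_{xx}-u_x^2 . \tag{7}
$$

Here and below, functions of $x$ are evaluated at $x=q(t,\xi)$.

Let $w=u+u_x$ and $G(x)=\int_x^\infty e^{x-z}w(z)^2\,dz$. Since $u^2+\frac12u_x^2=\frac12w^2+\frac12(1-\partial_x)(u^2)$, we have

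$$
P+P_x=\int_x^\infty e^{x-z}\big(u^2+\tfrac12u_x^2\big)(z)\,dz=\tfrac12(G+u^2).
$$

Hence (7) gives

$$
Dw=u^2-\tfrac12u_x^2-(P+P_x)=\tfrac12(u-u_x)w-\tfrac12G .
$$

Together with $Dq=u$ and $DJ=u_xJ$, this yields

$$
D\big(\sqrt J\,e^{q/2}\big)=\tfrac12\sqrt J\,e^{q/2}\,w,\qquad D\big(\sqrt J\,e^{-q/2}w\big)=-\tfrac12\sqrt J\,e^{-q/2}\,G . \tag{8}
$$

*The Lax equation.* Put $K=K_{u(t)}$, and let $B$ be the antisymmetric operator with kernel $\frac12\operatorname{sgn}(x-y)K(x,y)$. The commutator $[B,K]=BK-KB$ is symmetric. For $x<y$ its kernel is

$$
[B,K](x,y)=\Big(\int_{-\infty}^x-\int_y^\infty\Big)K(x,z)K(z,y)\,dz=\tfrac14e^{(x-y)/2}\big(w(x)w(y)-G(y)\big). \tag{9}
$$

Let $S(t)$ be the orthogonal operator $g\mapsto\sqrt J\,g\circ q$. Put $\hat K=SKS^*$ and $\hat B=SBS^*$. Since $q$ is increasing in $\xi$, we have $\hat B(\xi,\zeta)=\frac12\operatorname{sgn}(\xi-\zeta)\hat K(\xi,\zeta)$, and

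$$
\hat K(\xi,\zeta)=\tfrac12\big(\sqrt J\,e^{q/2}\big)(\xi)\,\big(\sqrt J\,e^{-q/2}w\big)(\zeta)\qquad\text{for }\xi<\zeta .
$$

Differentiating this product by (8) and comparing with (9) gives

$$
\partial_t\hat K=[\hat B,\hat K]. \tag{10}
$$

At first, (10) holds in time-integrated form for almost every $(\xi,\zeta)$. Its right side is bounded in Hilbert–Schmidt norm, so $\hat K$ and $\hat B$ are continuous in that norm. Therefore $\hat K$ is $C^1$ in that norm.

Solve the linear equation $W'=\hat BW$, $W(0)=I$. Since $\hat B$ is antisymmetric, $W$ is orthogonal. By (10), $W^*\hat KW$ is constant. So $U=S^*W$ gives the required conjugation.

*The velocity.* By dominated convergence, $S(t)g$ is continuous in $t$ for $g\in C_c(\mathbb R)$. As $S(t)$ is orthogonal, it follows that $S$ and $S^*$ are strongly continuous. Hence $f(t)$ is continuous in $L^2$.

Put $\hat f=Sf=Wf(0)$, so that $\hat f_t=\hat B\hat f$. Differentiate $\int\chi_nf^2\,dx=\int\chi_n(q)\hat f^2\,d\xi$ and use the antisymmetry of $B$:

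$$
\frac d{dt}\int\chi_nf^2=\int\chi_n'uf^2+\iint\big(\chi_n(x)-\chi_n(y)\big)B(x,y)f(x)f(y).
$$

By (4), the right side is bounded uniformly in $n$ and $t$, and it tends to $V(u,f)$ as $n\to\infty$. Integrate in time and let $n\to\infty$. Since $V(u(t),f(t))$ is continuous in $t$, the lemma follows. ∎

## 4. Proof of Theorem 1

All constants depend only on $c_1,\dots,c_N$. Error terms are measured in $L^2$ for functions and in Hilbert–Schmidt norm for operators. We take $\eta_0$ small, so that $L\ge1/\eta_0$ is large. Write $K=K(t)=K_{u(t)}$.

### Step 1. The operator stays close to rank $N$

Let $e_j$ be the normalized restriction of $k_{z_j}$ to $(z_j-L,z_j)$. The $e_j$ are orthonormal, and $e_j=k_{z_j}+O(e^{-L/2})$. By (4), (5) and the hypothesis,

$$
K(0)=\sum_ic_i\,e_i\otimes e_i+O(\eta).
$$

The $c_j$ are distinct and nonzero. By the min–max principle, $K(0)$ therefore has simple eigenvalues $\lambda_j=c_j+O(\eta)$, and the rest of its spectrum lies within $O(\eta)$ of $0$. Let $f_j(0)$ be corresponding unit eigenfunctions.

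By Lemma 2, $K(t)$ has the same spectrum, with unit eigenfunctions $f_j=f_j(t):=U(t)f_j(0)$. Each $\lambda_j$ is at distance at least $1/C$ from the rest of the spectrum. So, at every time,

$$
\|g-\langle g,f_j\rangle f_j\|\le C\|(K-\lambda_j)g\|\qquad\text{for all }g\in L^2 . \tag{11}
$$

Taking $t=0$ and $g=e_j$ gives $f_j(0)=\pm e_j+O(\eta)=\pm k_{z_j}+O(\eta)$. Hence

$$
K=\sum_ic_i\,f_i\otimes f_i+O(\eta) \tag{12}
$$

holds at $t=0$. Conjugating by $U(t)$ shows that it holds for all $t$.

### Step 2. The eigenfunctions are localized

Take $g=\chi_nf_j$ in (11). Then $(K-\lambda_j)g=[K,\chi_n]f_j$. The kernel of $[K,\chi_n]$ is bounded in absolute value by $|x-y|\,|K(x,y)|$. By (4) and (12), its norm is at most $\sqrt2\|K\|_{HS}\le C$. Therefore

$$
\frac12\iint\big(\chi_n(x)-\chi_n(y)\big)^2f_j(x)^2f_j(y)^2\,dx\,dy=\|g-\langle g,f_j\rangle f_j\|^2\le C .
$$

By Fatou's lemma, the probability density $f_j^2$ has variance at most $C$. Define $\tilde x_j$ to be its mean:

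$$
\tilde x_j(t)=\int xf_j(t,x)^2\,dx .
$$

By Lemma 2, $\tilde x_j$ is $C^1$ and $\tilde x_j'=V(u,f_j)$. Chebyshev's inequality gives, for every interval $I$,

$$
\operatorname{dist}(\tilde x_j,I)\,\|f_j\|_{L^2(I)}\le C. \tag{13}
$$

Since $\|k_s\|_{L^2(s-1,s)}>\frac34$, it follows that, for either sign,

$$
\|f_j\pm k_s\|\le\tfrac12\quad\Longrightarrow\quad|\tilde x_j-s|\le C. \tag{14}
$$

In particular, $|\tilde x_j(0)-z_j|\le C$.

### Step 3. Separation implies closeness to a train

Consider any time at which

$$
\tilde x_{i+1}-\tilde x_i\ge L/2\qquad(1\le i<N). \tag{15}
$$

Fix $j$, and choose $x_j$ so that

$$
\int_{x_j}^\infty f_j^2\,dx=\eta .
$$

Write $g^-=g\mathbf 1_{x<x_j}$ and $g^+=g\mathbf 1_{x>x_j}$. For each $i$, one of these two half-lines is at distance $|x_j-\tilde x_i|$ from $\tilde x_i$. So (13) gives

$$
|x_j-\tilde x_i|\,\|f_i^-\|\,\|f_i^+\|\le C .
$$

For $i=j$, this yields $|x_j-\tilde x_j|\le C\eta^{-1/2}\le C\sqrt L\le L/4$. For $i\ne j$, (15) then gives $|x_j-\tilde x_i|\ge L/4$, and hence

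$$
\|f_i^-\|\,\|f_i^+\|\le C/L\le C\eta .
$$

Now apply (12) to $f_j^+$, whose norm is $\sqrt\eta$, and restrict the result to $x<x_j$:

$$
(Kf_j^+)^-=c_j\eta f_j^-+\sum_{i\ne j}c_i\langle f_i^+,f_j^+\rangle f_i^-+O(\eta^{3/2})=c_j\eta f_j^-+O(\eta^{3/2}).
$$

By property (c), the left side is a multiple of $k_{x_j}$. Divide by $c_j\eta$ and use $f_j=f_j^-+O(\sqrt\eta)$. This shows that $f_j$ is within $O(\sqrt\eta)$ of a multiple of $k_{x_j}$. Both $f_j$ and $k_{x_j}$ are unit vectors, so

$$
f_j=\pm k_{x_j}+O(\sqrt\eta). \tag{16}
$$

By (14), $|x_j-\tilde x_j|\le C$. By (4), (5), (12) and (16),

$$
\Big\|u-\sum_jc_j\varphi_{x_j}\Big\|_{H^1}=\sqrt2\,\Big\|K-\sum_jc_j\,k_{x_j}\otimes k_{x_j}\Big\|_{HS}\le C\sqrt\eta .
$$

Thus (15) implies (2).

### Step 4. Separation persists

At a time when (15) holds, $|x_i-x_j|\ge L/2-C$ for $i\ne j$. The Lipschitz property of $V$, together with (2), (16) and (6), gives

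$$
\tilde x_j'=V(u,f_j)=\sum_ic_iV(\varphi_{x_i},k_{x_j})+O(\sqrt\eta)=c_j+O(\sqrt\eta).
$$

Thus (15) also implies (3).

Since $c_1<\dots<c_N$ and $\eta_0$ is small, all the gaps $\tilde x_{j+1}-\tilde x_j$ increase for as long as (15) holds. Initially they are at least $L-C>L/2$. So there is no first time at which one of them equals $L/2$. Hence (15) holds on all of $[0,T)$, and so do (2) and (3). This proves Theorem 1. ∎

## 5. The power of $\varepsilon$ is optimal

This section is not needed for Theorem 1. Take $N=1$ and $c_1=1$, so that $L$ may be taken arbitrarily large. We show that an initial error of order $\mu$ can grow to order $\sqrt\mu$.

We use the two-peakon solutions $u=p_1\varphi_{q_1}+p_2\varphi_{q_2}$ of [2]. With $d=q_2-q_1>0$, they satisfy

$$
p_2'=-p_1'=p_1p_2e^{-d},\qquad d'=(p_2-p_1)(1-e^{-d}).
$$

Start from $p_1=1$, $p_2=\mu$ and $d=\log2$, with $\mu>0$ small. Then $\|u(0)-\varphi_{q_1(0)}\|_{H^1}=\sqrt2\,\mu$. The quantities $p_1+p_2=1+\mu$ and $p_1p_2(1-e^{-d})=\mu/2$ are conserved. Hence $p_1$, $p_2$ and $d$ stay bounded away from zero, and the solution is global.

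While $p_2<p_1$, the distance $d$ decreases and $p_1p_2$ increases, so $p_2'\ge\mu/2$. Therefore $p_1=p_2=(1+\mu)/2$ at some time. At that time $d=2\mu+O(\mu^2)$, and on $(q_1,q_2)$ we have $u=1+O(\mu)$ and $u_x=O(\mu)$ uniformly.

Since $|\varphi_z'|=\varphi_z$ almost everywhere, for every $z$ we get

$$
\|u-\varphi_z\|_{H^1}^2\ge\frac12\int_{q_1}^{q_2}(u-|u_x|)^2\,dx=\mu+O(\mu^2).
$$

With $\varepsilon^2=\sqrt2\,\mu$, this shows that the term $\varepsilon$ in the bound $C(\varepsilon+L^{-1/2})$ cannot be replaced by $o(\varepsilon)$, even for one peakon.

## References

1. R. Camassa, *Characteristics and the initial value problem of a completely integrable shallow water equation*, Discrete Contin. Dyn. Syst. Ser. B 3 (2003), 115–139.
2. R. Camassa and D. D. Holm, *An integrable shallow water equation with peaked solitons*, Phys. Rev. Lett. 71 (1993), 1661–1664.
3. R. M. Chen, Y. Lan, Y. Liu and Z. Wang, *Asymptotic stability of smooth solitons and multi-solitons for the Camassa–Holm equation*, arXiv:2601.17793.
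4. A. Constantin and W. Strauss, *Stability of peakons*, Comm. Pure Appl. Math. 53 (2000), 603–610.
5. J. Eckhardt, *The inverse spectral transform for the conservative Camassa–Holm flow with decaying initial data*, Arch. Ration. Mech. Anal. 224 (2017), 21–52.
6. J. Eckhardt and A. Kostenko, *An isospectral problem for global conservative multi-peakon solutions of the Camassa–Holm equation*, Comm. Math. Phys. 329 (2014), 893–918.
7. K. El Dika and L. Molinet, *Stability of multipeakons*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 1517–1532.
8. K. El Dika and L. Molinet, *Stability of multi antipeakon-peakons profile*, Discrete Contin. Dyn. Syst. Ser. B 12 (2009), 561–577; arXiv:0910.2972.
9. B. Khorbatly and L. Molinet, *On the orbital stability of the Degasperis–Procesi antipeakon-peakon profile*, arXiv:1912.10895.
10. R. Killip and M. Vişan, *Orbital stability of KdV multisolitons in $H^{-1}$*, arXiv:2009.06746.
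11. R. Killip, M. Vişan and X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018), 1062–1090.
12. J. Lenells, *Stability for the periodic Camassa–Holm equation*, Math. Scand. 97 (2005), 188–200.
13. L.-C. Li, *Factorization problem on the Hilbert–Schmidt group and the Camassa–Holm equation*, arXiv:math/0601156.
14. Y. Martel, F. Merle and T.-P. Tsai, *Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations*, Comm. Math. Phys. 231 (2002), 347–373.
15. L. Molinet, *Asymptotic stability for some non positive perturbations of the Camassa–Holm peakon with application to the antipeakon-peakon profile*, arXiv:1804.06230.
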